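\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bz}{\mathbf z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Sharp condition for the regularizing effect]{The sharp condition for the regularizing effect in weakly coupled systems of Hamilton-Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
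We determine when weakly coupled systems of Tonelli Hamilton-Jacobi equations turn continuous initial data into Lipschitz solutions. For $\lambda$ in a natural class of gauges, all systems with $\langle p,\partial_pH_i\rangle-H_i\geq\lambda(|p|)-C$ have this property if and only if $\int^\infty dr/(r\lambda(r)\log\lambda(r))<\infty$. In particular, the general regularizing effect expected by Jin, Wang and Yan fails, already for two equations on the two-dimensional torus.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

This paper is concerned with the Cauchy problem
\begin{equation}\label{HJ}
\begin{cases}
\partial_tu_i+H_i(x,Du_i,\bu)=0,&(x,t)\in M\times(0,\infty),\quad 1\leq i\leq m,\\
\bu(x,0)=\varphi(x),&x\in M,
\end{cases}
\end{equation}
where $M=\mathbb T^n$, $n,m\geq2$, and $\varphi\in C(M,\R^m)$. The Hamiltonians are strictly convex and superlinear in $p$ and uniformly Lipschitz in $\bu$. These are the assumptions (H1)--(H3) of Section 2.2.

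Systems of this kind arise from switching problems. Their well-posedness under monotonicity conditions goes back to \cite{EL,IK}. Jin, Wang and Yan \cite{JWY} removed the monotonicity and represented the solution by an implicit variational formula.

For a single equation, the solution becomes Lipschitz as soon as $t>0$. This is the regularizing effect of Lions \cite{L}. See \cite{BC} for a PDE approach, \cite[Theorem A.9]{NW} for general convex superlinear $H(x,p)$, and \cite{CCJWY} for Hamiltonians depending on the unknown. The authors of \cite{JWY} expressed the belief that the effect persists for all systems satisfying (H1)--(H3). They proved it, with the rate $|D\bu|\leq Ct^{-1/r}$ for small $t$, when
\begin{equation}\label{JWYclass}
\begin{gathered}
H_i=h_i(x,p)+P_i(x,\bu),\\
A^{-1}|p|^r-A\leq h_i\leq A|p|^r,\qquad|\partial_xh_i|\leq A(|p|^r+1).
\end{gathered}
\end{equation}
To our knowledge this has remained the best result for nonlinear coupling. For constant cooperative linear coupling, Lipschitz data are treated in \cite{DSZ}, and local semiconcavity for continuous data is stated in \cite[Theorem 3.1]{CZZ}. Neither result is used here.

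We show that the general statement is false, and we find the exact condition under which it holds. A \emph{gauge} is a continuous nondecreasing function $\lambda:[0,\infty)\to[2,\infty)$ with $\lambda(r)\to\infty$ and $\lambda(r)=O(\log^2r)$ as $r\to\infty$. Consider the assumption
\begin{itemize}
\item[\bf(H$_\lambda$)] there is $C$ such that, for all $i,x,p$,
\[
\langle p,\partial_pH_i(x,p,\mathbf 0)\rangle-H_i(x,p,\mathbf 0)\geq\lambda(|p|)-C.
\]
\end{itemize}
Under (H1)--(H3) the left-hand side tends to infinity with $|p|$, so (H$_\lambda$) always holds for some gauge. What matters is the number
\[
I(\lambda)=\int_1^\infty\frac{dr}{r\,\lambda(r)\log\lambda(r)}.
\]

\begin{theorem}\label{main}
Let $n,m\geq2$ and let $\lambda$ be a gauge.
\begin{enumerate}
\item[(i)] Suppose $I(\lambda)<\infty$. If (H1)--(H3) and (H$_\lambda$) hold, then for every continuous $\varphi$ the viscosity solution of \eqref{HJ} is Lipschitz on $M\times[t,T]$ whenever $0<t<T$. The Lipschitz constant depends on $\varphi$ only through $\|\varphi\|_\infty$.
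\item[(ii)] Suppose $I(\lambda)=\infty$, and let $T>0$. There are $C^\infty$ Hamiltonians satisfying (H1)--(H3) and (H$_\lambda$), with $\partial_p^2H_i$ positive definite and $\partial_{u_j}H_i\leq0$ for $j\neq i$, and there is a continuous $\varphi$, such that for every $t\in[0,T]$ neither $u_1(\cdot,t)$ nor $u_2(\cdot,t)$ is Lipschitz.
\end{enumerate}
\end{theorem}

\begin{remark}
If $\lambda(r)=\log r\,(\log\log r)^a$ for large $r$, the regularizing effect holds for the whole class exactly when $a>0$. The upper bound on gauges is no restriction in (i), because replacing $\lambda$ by $\min\{\lambda,2+\log^2(1+r)\}$ keeps $I(\lambda)$ finite.
\end{remark}

Part (i) needs no splitting of $H_i$, no upper bound on its growth and no bound on $\partial_xH_i$. The second statement below contains the case \eqref{JWYclass}.

\begin{corollary}\label{cor}
Assume (H1)--(H3).
\begin{enumerate}
\item[(i)] If for some $a>1$ we have $H_i(x,p,\mathbf 0)\geq|p|(\log|p|)^a$ for all large $|p|$, then the conclusion of Theorem \ref{main}(i) holds.
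\item[(ii)] If $A^{-1}|p|^r-A\leq H_i(x,p,\mathbf 0)\leq A|p|^r+A$ with $r>1$, then $\bu$ is locally Lipschitz for $t>0$, and almost everywhere on $M\times(0,T)$
\[
|\partial_tu_i|\leq Ct^{-1},\qquad|Du_i|\leq Ct^{-1/r}.
\]
Here $C$ depends only on the $H_i$, $T$ and $\|\varphi\|_\infty$.
\end{enumerate}
\end{corollary}

The proof of Theorem \ref{main}(i) reparametrizes minimizers in time, a classical device for autonomous variational problems \cite{CV,DF}. For systems this leaves an error term, which we remove by iterating over shrinking time intervals. For (ii) we construct nested moving fronts of increasing steepness, which two components pass back and forth through the coupling. We prescribe characteristics by a term linear in $p$, as in Ma\~n\'e's Lagrangians \cite{M}.

Section 2 collects the preliminaries, and Section 3 proves Theorem \ref{main}(i). Section 4 contains the inductive step of the counterexample, which is assembled in Section 5. Corollary \ref{cor} is proved in Section 6.

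\section{Preliminaries}

\subsection{Notations}
We use the flat metric on $M=\R^n/\mathbb Z^n$ and the maximum norm $\|\cdot\|$ on $\R^m$. The differential in $x$ is denoted by $D$, and a tangent vector $X$ acts on functions by $Xf=\langle Df,X\rangle$. For a function $h$ of $p$, and possibly of other variables, put
\[
\cL h=\langle p,\partial_ph\rangle-h.
\]
If $h$ is convex in $p$, the tangent plane inequality gives
\begin{equation}\label{convex}
\cL h(p)\geq-h(0),\qquad\cL h(2p)\geq h(2p)-2h(p)\geq\cL h(p).
\end{equation}

\subsection{Assumptions}
As in \cite{JWY}, each $H_i\in C^2(T^*M\times\R^m)$ satisfies:
\begin{itemize}
\item[\bf(H1)] $H_i$ is strictly convex in $p$;
\item[\bf(H2)] $H_i(x,p,\bz)/|p|\to\infty$ as $|p|\to\infty$;
\item[\bf(H3)] $|H_i(x,p,\bz)-H_i(x,p,\bz')|\leq\Theta\|\bz-\bz'\|$ for a constant $\Theta$.
\end{itemize}
Let $L_i(x,v,\bz)=\sup_p\{\langle p,v\rangle-H_i(x,p,\bz)\}$. It is continuous and $\Theta$-Lipschitz in $\bz$, and it is superlinear in $v$, uniformly for bounded $\bz$. Every $v$ equals $\partial_pH_i(x,p,\bz)$ for some $p$, and then $L_i(x,v,\bz)=\cL H_i(x,p,\bz)$.

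\subsection{Representation of the viscosity solution}
A continuous function $\bu$ is a viscosity solution of \eqref{HJ} if each $u_i$ is a viscosity solution of the scalar problem with Hamiltonian $H_i(x,p,\bu(x,t))$ and datum $\varphi_i$. The only result we quote in the proofs is the following.

\begin{theorem}[{\cite[Theorem 1.1, Propositions 3.2 and 3.3]{JWY}}]\label{rep}
Under (H1)--(H3), problem \eqref{HJ} has a unique viscosity solution, and the solution operators form a semigroup. For $0\leq t_1<t_2$,
\begin{equation}\label{dpp}
u_i(x,t_2)=\min_{\xi(t_2)=x}\Big\{u_i(\xi(t_1),t_1)+\int_{t_1}^{t_2}L_i\big(\xi(s),\dot\xi(s),\bu(\xi(s),s)\big)\,ds\Big\},
\end{equation}
where the minimum is taken over absolutely continuous curves.
\end{theorem}

By \eqref{dpp} and Gronwall's inequality, any two solutions satisfy
\begin{equation}\label{contr}
\|\bu(\cdot,t)-\tilde\bu(\cdot,t)\|_\infty\leq e^{\Theta t}\|\varphi-\tilde\varphi\|_\infty.
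\end{equation}

\section{Regularizing effect when the integral converges}

Fix $T$ and a bound for $\|\varphi\|_\infty$. The constants $U,C_1,C_2,C_3$ below depend only on these and on the Hamiltonians. By \eqref{contr}, $\|\bu\|\leq U$ on $M\times[0,T]$. Choose $C_1>0$ such that, for $\|\bz\|\leq U$, we have $L_i(x,v,\bz)\geq|v|-C_1$ for all $v$ and $L_i(x,v,\bz)\leq C_1$ for $|v|\leq1$. Put
\[
\cE(\Lambda)=C_1+\sup\big\{H_i(x,p,\bz)^+:\ \cL H_i(x,p,\bz)\leq\Lambda,\ \|\bz\|\leq U,\ 1\leq i\leq m\big\}.
\]
For $0\leq t<T$, let $K(t)$ be the least Lipschitz constant of $\bu$ with respect to time on $M\times[t,T]$.

\begin{lemma}\label{recursion}
Assume (H1)--(H3), and let $\varphi$ be Lipschitz. Then $K(0)<\infty$. With $C_2=4U+2C_1T+T$, we have
\begin{equation}\label{rec}
K(t)\leq\cE(C_2/\delta)+\Theta\delta K(t-\delta),\qquad0<\delta\leq t<T.
\end{equation}
\end{lemma}

\begin{proof}
A constant curve in \eqref{dpp} gives
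\begin{equation}\label{up}
u_i(x,t'+h)-u_i(x,t')\leq C_1h.
\end{equation}
Since $L_i\geq\operatorname{Lip}(\varphi)|v|-C$ for some $C$, we also have $u_i(x,h)\geq\varphi_i(x)-Ch$. The semigroup property and \eqref{contr} now give $K(0)<\infty$.

Let $t\leq t'<t'+h\leq T$ with $h$ small. Take a minimizer $\xi$ in \eqref{dpp} on $[t'-\delta,t'+h]$ ending at $x$, and call the integrand $l(s)$. Then $l+C_1\geq0$ and $\int(l+C_1)\leq2U+C_1T$. Hence the set $G=\{l\leq C_2/\delta-1\}$ has measure at least $\delta/2$. Put
\[
\sigma=1-\frac h{|G|},\qquad\rho(s)=s-(1-\sigma)\,\big|G\cap[t'-\delta,s]\big|.
\]
Then $\rho$ maps $[t'-\delta,t'+h]$ onto $[t'-\delta,t']$, and $0\leq s-\rho(s)\leq h$.

Let $s\in G$ and $\bz=\bu(\xi(s),s)$. Then $|\dot\xi(s)|\leq C_2/\delta+C_1$. By uniform continuity, $L_i(\xi,\dot\xi/\sigma,\bz)\leq C_2/\delta$ if $h$ is small, independently of $x,t',s$. Choose $p$ with $\partial_pH_i(\xi,p,\bz)=\dot\xi/\sigma$. Then
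\[
\sigma L_i(\xi,\dot\xi/\sigma,\bz)=\langle p,\dot\xi\rangle-\sigma H_i(\xi,p,\bz)\leq l(s)+(1-\sigma)\cE(C_2/\delta).
\]
Use $\xi\circ\rho^{-1}$ as a competitor for $u_i(x,t')$. Replacing $\bu(\xi(s),\rho(s))$ by $\bu(\xi(s),s)$ changes $L_i$ by at most $\Theta hK(t-\delta)$. Therefore
\[
u_i(x,t')-u_i(x,t'+h)\leq h\,\cE(C_2/\delta)+\Theta(\delta+h)hK(t-\delta).
\]
Together with \eqref{up}, this gives \eqref{rec} on subdividing time intervals and letting $h\to0$.
\end{proof}

A bound in time yields a bound in space. Joining nearby points by a segment of speed $V$ in \eqref{dpp}, we get, for every $V>0$,
\begin{equation}\label{space}
\operatorname{Lip}u_i(\cdot,t)\leq\frac1V\Big(K(t)+\sup_{x,\ |v|\leq V,\ \|\bz\|\leq U}L_i(x,v,\bz)\Big).
\end{equation}

\begin{lemma}\label{series}
Let $r_0=1$ and $r_{l+1}=r_l\lambda(r_l)^{1/4}$. If $I(\lambda)<\infty$, then $\sum_l1/\lambda(r_l)<\infty$.
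\end{lemma}

\begin{proof}
For an integer $d\geq1$, the indices with $2^d\leq\lambda(r_l)<2^{d+1}$ form a finite interval. The last indices of these intervals contribute at most $\sum_d2^{-d}$. For every other index, $\lambda\leq2\lambda(r_l)$ on $[r_l,r_{l+1}]$, and so
\[
\int_{r_l}^{r_{l+1}}\frac{dr}{r\lambda\log\lambda}\geq\frac{\frac14\log\lambda(r_l)}{2\lambda(r_l)\cdot2\log\lambda(r_l)}=\frac1{16\lambda(r_l)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
By \eqref{convex}, (H3) and (H$_\lambda$), there is $C_3$ such that $\cL H_i(x,p,\bz)\geq\lambda(|p|/2)-C_3$ for $\|\bz\|\leq U$. Suppose that $r$ is large and $\cL H_i(x,p,\bz)\leq\lambda(r)/2$. Then $|p|\leq2r$, and $v=\partial_pH_i$ satisfies $|v|\leq\lambda(r)+C_1$. Thus $H_i=\langle p,v\rangle-L_i\leq2r(\lambda(r)+C_1)+C_1$. It follows that
\[
\cE(\lambda(r)/2)\leq r^2\qquad\text{for large }r.
\]

Fix $t\in(0,T)$ and put $\delta_l=2C_2/\lambda(r_l)$. By Lemma \ref{series}, we can choose $J$ so large that $\sum_{l\geq J}\delta_l\leq t$ and that, for $l\geq J$, the last estimate holds at $r_l$ and
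\[
\Theta\delta_l(r_{l+1}/r_l)^2=2C_2\Theta\lambda(r_l)^{-1/2}\leq\tfrac12.
\]
Let $t_J=t$ and $t_{l+1}=t_l-\delta_l$. For Lipschitz data, \eqref{rec} gives
\[
\frac{K(t_l)}{r_l^2}\leq1+\frac12\,\frac{K(t_{l+1})}{r_{l+1}^2}.
\]
Since $K(t_l)\leq K(0)<\infty$, iteration yields $K(t)\leq2r_J^2$. This bound does not involve $\operatorname{Lip}(\varphi)$, so by \eqref{contr} it extends to continuous data. Finally, apply \eqref{space} with $V=1$.
\end{proof}

\section{The inductive step of the counterexample}

In Sections 4 and 5 we assume $I(\lambda)=\infty$, fix $T>0$, and take $n=m=2$. We write $j=3-i$, $\sigma_1=1$ and $\sigma_2=-1$.

Here is a guide to the construction. Suppose that near a moving point $v_1$ increases steeply and $v_2$ decreases steeply in a direction $y$. There we may let the two families of characteristics run in opposite directions at a large speed $N$, without changing the Hamiltonians for small $p$. They cross a thin strip in a time of order $1/N$. During a crossing, the coupling copies a front from one component to the other and divides its slope by a power of $N$. The condition $I(\lambda)=\infty$ allows this relay to last until time $T$. The relay also feeds two fronts that cross in the middle of the strip, where they reproduce the original situation with steeper slopes.

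\subsection{Auxiliary functions}
Fix a smooth convex $\Phi$ with $\Phi(z)=0$ for $z\leq-1$ and $\Phi(z)=z$ for $z\geq1$. Then $0\leq\Phi'\leq1$ and $\Phi(z)\leq(z+1)\Phi'(z)$. For $\nu>0$, the regularized maximum
\[
a\vee_\nu b=a+\nu\Phi\big((b-a)/\nu\big)
\]
is convex and nondecreasing in $(a,b)$. It lies between $\max(a,b)$ and $\max(a,b)+\nu$, and it equals $\max(a,b)$ if $|a-b|\geq\nu$. The first derivatives of $h\vee_\nu\tilde h$ are convex combinations of those of $h$ and $\tilde h$, and its Hessian dominates the same combination of their Hessians. Since $z\Phi'-\Phi\geq-1$,
\begin{equation}\label{Lmax}
\cL(h\vee_\nu\tilde h)\geq\min\{\cL h,\cL\tilde h\}-\nu.
\end{equation}

Let
\[
B(p)=2(1+|p|^2)^{1/2}-(1+|p|^2)^{1/4},\qquad B_\Lambda(p)=\Phi(B(p)-\Lambda).
\]
The function $B$ is $2$-Lipschitz and has a positive definite Hessian. Its minimum is $B(0)=1$, and $|p|\leq B\leq2|p|+2$. Direct calculation gives $\cL B\geq\frac12|p|^{1/2}-2$ and $\cL B_\Lambda\geq\Phi'(B-\Lambda)\,(\cL B+\Lambda-1)$. So, for large $\Lambda$, the function $B_\Lambda$ is convex and $2$-Lipschitz, and
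\begin{equation}\label{BL}
\begin{gathered}
B_\Lambda=0\ \text{ if }|p|\leq\Lambda/3,\qquad B_\Lambda\geq(|p|-\Lambda)^+,\\
\cL B_\Lambda\geq0,\qquad\cL B_\Lambda\geq\lambda(|p|)\ \text{ if }|p|\geq\Lambda+1.
\end{gathered}
\end{equation}

Average $\lambda(r^b)$ over $b\in[2,3]$ against a smooth bump of mass one. This gives a smooth nondecreasing $\bar\lambda$ on $(1,\infty)$ with $\lambda(r^2)\leq\bar\lambda(r)\leq\lambda(r^3)$. Define $F$ and $N$ on $[0,\infty)$ by
\[
F'=F\log\bar\lambda(F),\qquad F(0)=2,\qquad N=\bar\lambda\circ F.
\]
The solution is global and $(\log\log F)'\to0$, because $\lambda(r)=O(\log^2r)$. Both $F$ and $N$ are nondecreasing and tend to infinity. For large $q$,
\begin{equation}\label{F}
F(q+1)\geq N(q)F(q),\quad F(q+8)\leq F(q)^{3/2},\quad N(q)\geq\lambda(F(q)^2).
\end{equation}
The divergence of $I(\lambda)$ is used only through
\begin{equation}\label{div}
\int_0^\infty\frac{dq}{N(q)}=\int_2^\infty\frac{dr}{r\bar\lambda(r)\log\bar\lambda(r)}=\infty.
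\end{equation}

\subsection{Stages}
\begin{definition}
A \emph{stage} consists of the following data:
\begin{itemize}
\item functions $H_i\in C^\infty(T^*M\times\R^2)$ and $\bv\in C^\infty(M\times\R,\R^2)$;
\item an embedded rectangle $\Omega\subset M$ with smooth coordinates $(s,y)\in[-\delta,T+\delta]\times[-\delta,\delta]$;
\item smooth functions $W_i$ and vector fields $V_i$ on $\Omega$, and constants $E$, $C_0>0$ and $P\geq4$.
\end{itemize}
With $Z=\partial_y$ and $\cW=\{(x,t)\in\Omega\times\R:|t-s|\leq\delta\}$, we require:
\begin{itemize}
\item[\bf(S1)] $\partial_pH_i$ is bounded, $|\partial_{u_i}H_i|\leq3$ and $-1\leq\partial_{u_j}H_i\leq0$. On each set $\{|p|\leq r\}$, $H_i$ is bounded and $\partial_p^2H_i$ is uniformly positive definite.
\item[\bf(S2)] $\partial_tv_i+2$ has compact support, $\partial_tv_i<-1$, and
\[
\partial_tv_i+H_i(x,Dv_i,\bv)\leq0\quad\text{on }M\times[0,T].
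\]
\item[\bf(S3)] $v_i=W_i-Et$ on $\cW$.
\item[\bf(S4)] $\sigma_iZW_i\geq P|Z|$ on $\Omega$. With $\Delta_i=\sigma_iZ(W_i-v_i)$,
\[
|Dv_i-DW_i|+|\partial_tv_i+E|\leq C_0\Delta_i\quad\text{on }\Omega\times\R.
\]
\item[\bf(S5)] For $x\in\Omega$, $H_i$ is independent of $u_j$ and $\sigma_iV_iy>0$. On $\cW\cap\{0\leq t\leq T\}$, equality holds in (S2) and $\partial_pH_i(x,Dv_i,\bv)=V_i$.
\end{itemize}
\end{definition}

We fix a stage and construct a new one, marked by primes. The parameters are chosen in the order
\[
\nu,\ \omega,\ \beta,\ \gamma,\ q_*,\ \ell,\ \mu,\ \eta,\ \Lambda',\ \delta'.
\]
The words ``small'' and ``large'' always refer to the given stage and the preceding parameters. Let $R\geq1$ bound $|\partial_pH_i|$. Take a smooth $\Xi:\R^2\to[0,1]$, supported in the unit ball and equal to $1$ for $|p|\leq1/2$. For $x\in\Omega$ put
\[
\widetilde H_i=H_i-2\nu\,\Xi(p-DW_i).
\]
If $\nu\leq1/8$ is small, then $\widetilde H_i$ satisfies (S1) and $\cL\widetilde H_i\geq\cL H_i-O(\nu)$.

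\subsection{Coordinates and vector fields}
Let $z_0=\min_\Omega|Z|$. By (S4) there is $e_0>0$ with the following property. Every vector $V$ at a point of $\Omega$ with $|V-\sigma_iZ|\leq e_0$ satisfies, for all $t$ and all $|p|\leq P/2$,
\begin{equation}\label{vert}
V(W_i-v_i)\geq\tfrac12\Delta_i,\quad\langle DW_i-p,V\rangle\geq z_0,\quad\sigma_iVy\geq\tfrac34,\quad|Vs|\leq\tfrac12.
\end{equation}
We call such vectors \emph{$i$-vertical}. Choose $C_*\geq2$ such that
\begin{equation}\label{cone}
1+|Vs|\leq C_*\sigma_iVy
\end{equation}
holds for $V=V_i$. This condition on $V$ is convex. It also holds for any $i$-vertical vector multiplied by a number $c\geq1$. Put
\[
\eps=\frac\delta{8C_*},\qquad\Omega^\eps=\Omega\cap\{|y|\leq3\eps\},\qquad\cR=\cW\cap\{|y|<3\eps\}.
\]
Fix a smooth $\chi:M\to[0,1]$ supported in the interior of $\Omega^\eps$ and equal to $1$ on $\{-\delta/2\leq s\leq T+\delta/2,\ |y|\leq2\eps\}$.

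\begin{lemma}\label{coord}
The set $\Omega^\eps$ has smooth coordinates $(\theta,y')$, with coordinate fields $\partial_\theta$ and $Z'$, such that
\[
|\theta-s|\leq\frac\delta8,\quad|y'-y|\leq\eps,\quad|Z'-Z|\leq\frac{e_0}3,\quad\text{and}\quad|D\theta|\leq\frac1{8R}\ \text{ on }\{y'=0\}.
\]
\end{lemma}

\begin{proof}
Let $\rho_0(\vartheta,z)\geq0$ be smooth, $2\pi$-periodic in $\vartheta$, and equal to $8R(1+\sup|Ds|)$ on the curve $z=\sin\vartheta$. If its support is close enough to this curve, its mean $\bar\rho_0(z)$ in $\vartheta$ is at most $1/2$ for every $z$. Then $\rho=\rho_0+1-\bar\rho_0$ is positive and has mean $1$ in $\vartheta$. Define $\theta$ and $y'$ by
\[
s=\int_0^\theta\rho(\omega\vartheta,y/\eps)\,d\vartheta,\qquad y'=y-\eps\sin(\omega\theta).
\]
Regard $s$ as a function of $(\theta,y)$. Both $s-\theta$ and $s_y=\partial s/\partial y$ are $O(1/\omega)$. Moreover $Z'=Z+s_y\partial_s$ and $\rho\,D\theta=Ds-s_yDy$. The claims follow for large $\omega$.
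\end{proof}

Choose $\beta\in(0,\eps/13)$ such that $|D\theta|\leq1/(4R)$ where $|y'|\leq13\beta$. Put $Y_i=\sigma_iy'/\beta$, so that $Y_j=-Y_i$. Choose $\gamma>0$ such that, on $\Omega^\eps$,
\[
\gamma|DY_i|\leq\frac1{4R},\qquad\frac\gamma\beta|\partial_\theta|\leq\frac{e_0}3.
\]
Let $c_*=2/\min(z_0,1)$. For large $q_*$, solve
\[
Q'=-c_*N(Q)/\beta,\qquad Q(T+2\delta)=q_*.
\]
By \eqref{div}, $Q$ exists on the whole interval $[-2\delta,T+2\delta]$, and $Q\geq q_*$ there.

For small $\ell\leq\min(\gamma/4,\delta/40)$, take a smooth odd function $g$ with $|g|\leq2\ell$, $|g'|\leq\gamma$, and
\[
g(Y)=\gamma Y\ \text{ near }0,\qquad g=2\ell\ \text{ on }[3,9],\qquad g=\ell\ \text{ on }[10,\infty).
\]
On $\Omega^\eps$ define
\begin{gather*}
\theta_i=\theta+g(Y_i),\qquad Q_i=Q(\theta_i),\qquad N_i=N(Q_i),\qquad c_i=c_*N_i,\\
X_i=\partial_\theta+c_i\big(\sigma_iZ'-\beta^{-1}g'(Y_i)\partial_\theta\big).
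\end{gather*}
Since $q_*$ is large, $X_i/c_i$ is $i$-vertical. Since $\ell$ is small, $|Q_1-Q_2|\leq1$. We also have
\begin{equation}\label{X}
\begin{gathered}
X_i\theta_i=1,\qquad X_iY_i=c_i/\beta,\qquad X_i(Q_i+Y_i)=0,\\
|D\theta_i|\leq1/(2R)\quad\text{where }|Y_i|\leq13.
\end{gathered}
\end{equation}

\subsection{The fronts}
Each component receives three fronts, indexed by $\alpha\in\{0,1,-1\}$, with phases
\[
\tau_{i\alpha}=t-\theta_i-2\alpha\ell.
\]
Front $\alpha$ is created where $Y_i\in I_\alpha$, by front $\alpha^*$ of the other component. It is kept until $Y_i=e_\alpha$, with slope $A_{i\alpha}$. These data are as follows, where $a_*=F(q_*)$.
\[
\begin{array}{c|c|c|c|c}
\alpha&I_\alpha&\alpha^*&e_\alpha&A_{i\alpha}\\ \hline
0&[-11,-10]&-1&1&a_*\\
1&[-9,-8]&-1&-3&F(Q_i+Y_i+8)\\
-1&[3,4]&1&11&F(Q_i+Y_i-4)
\end{array}
\]
Since $g=\ell(\alpha^*-\alpha)$ on $I_\alpha$, the phases match:
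\begin{equation}\label{match}
\tau_{j\alpha^*}=\tau_{i\alpha}\qquad\text{where }Y_i\in I_\alpha.
\end{equation}
Let $b_\alpha$ be a fixed smooth function that increases from $0$ to $1$ on $I_\alpha$, equals $1$ from there up to $e_\alpha$, decreases to $0$ on $[e_\alpha,e_\alpha+1]$, and vanishes elsewhere. Put $a_{i\alpha}=b_\alpha(Y_i)A_{i\alpha}$. Then $0\leq a_{i\alpha}\leq F(Q_i+8)$.

\begin{lemma}\label{transport}
There are smooth functions $\kappa_{i\alpha}:\Omega^\eps\to[0,1]$, supported in $\{Y_i\in I_\alpha\}$, such that
\[
X_ia_{i\alpha}+\kappa_{i\alpha}(a_{i\alpha}-a_{j\alpha^*})\leq0,
\]
with equality unless $e_\alpha<Y_i<e_\alpha+1$.
\end{lemma}

\begin{proof}
By \eqref{X}, $X_ia_{i\alpha}=c_i\beta^{-1}b_\alpha'(Y_i)A_{i\alpha}$. Where $Y_i\in I_\alpha$, the table gives $A_{i\alpha}\leq F(Q_i)$ and $b_{\alpha^*}(Y_j)=1$. It also gives, by \eqref{F},
\[
a_{j\alpha^*}\geq F(Q_j+4)\geq F(Q_i+2)\geq N_i^2F(Q_i).
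\]
On this set define $\kappa_{i\alpha}=X_ia_{i\alpha}/(a_{j\alpha^*}-a_{i\alpha})$, and put $\kappa_{i\alpha}=0$ elsewhere. The function is smooth, because $b_\alpha'$ is flat at the ends of $I_\alpha$. For large $q_*$,
\[
0\leq\kappa_{i\alpha}\leq\frac{c_*N_i\sup b_\alpha'}{\beta(N_i^2-1)}\leq1.\qedhere
\]
\end{proof}

Take $\zeta\in C_c^\infty((-\ell,\ell),[0,1])$ equal to $1$ on $[-\ell/2,\ell/2]$, and put
\[
\kappa_i(x,t)=\sum_\alpha\kappa_{i\alpha}(x)\zeta(\tau_{i\alpha}).
\]
The summands have disjoint supports, so $0\leq\kappa_i\leq1$. Choose a smooth function $f$ on $\R$ with
\[
f(z)=z\ \text{ near }0,\qquad0\leq f'\leq1,\qquad|f|\leq\nu,\qquad\sup|f|\sup|\partial_t\kappa_i|\leq1.
\]
For small $\mu\leq1$, choose $\psi\in C_c^\infty(-\ell/2,\ell/2)$ and $h\in(0,\ell/2)$ such that
\[
0\leq\psi\leq\mu,\qquad-1\leq\psi'\leq\mu,\qquad\psi'=-1\ \text{ on }[-h,h].
\]
Thus $\psi$ rises slowly and falls with slope $-1$. Define
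\[
w_i=\chi\sum_\alpha a_{i\alpha}\psi(\tau_{i\alpha}),\qquad\bv'=\bv+\bw.
\]
If $|\tau_{i\alpha}|\leq\ell$, then $|t-s|\leq\delta/4$. If $|Y_i|\leq13$, then $|y|<2\eps$. Hence $\bw$ and $\kappa_i$ are supported in $\cR$. For $t\in[0,T]$, their supports lie in the interior of $\{\chi=1\}$, so the factor $\chi$ can be dropped at those times. For small $\mu$, we have $\partial_tv_i'<-1$ and
\begin{equation}\label{grad}
|Dv_i'|\leq\sup|Dv_i|+F(Q_i+8)+1\qquad\text{on }\Omega^\eps\times\R.
\end{equation}

\subsection{The new Hamiltonians}
The Hamiltonians must be autonomous, so we use $u_i$ as a clock. Let $\mathsf t_i=\mathsf t_i(x,u_i)$ be the solution of $v_i'(x,\mathsf t_i)=u_i$. It is smooth on $M\times\R$, and $|\partial_{u_i}\mathsf t_i|\leq1$. With $\Lambda_i=F(Q_i)^2-1$, put, for $x\in\Omega^\eps$,
\begin{align*}
G_i(x,p,\bu)={}&E+\langle p-DW_i,X_i\rangle+\kappa_i(x,\mathsf t_i)\,f(u_i-u_j-W_i+W_j)\\
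&+\eta\big[B\big(p-(Dv_i')(x,\mathsf t_i)\big)-1\big]+B_{\Lambda_i}(p).
\end{align*}
Let $r_*=P+\max_i\sup|Dv_i|$. We choose $\eta>0$ so small that the term containing it has $u_i$-derivative at most $1$ in absolute value, and is at most $\nu$ for $|p|\leq r_*$. By \eqref{BL}, \eqref{F} and \eqref{grad}, and since $q_*$ is large, $B_{\Lambda_i}$ vanishes for $|p|\leq r_*$ and near $p=Dv_i'$. Finally, set
\begin{equation}\label{newH}
H_i'=(1-\chi)H_i+\chi\,(\widetilde H_i\vee_\nu G_i)+B_{\Lambda'}(p),
\end{equation}
where $\Lambda'$ is so large that $B_{\Lambda'}=0$ for $|p|\leq1+r_*+\max_i\sup|Dv_i'|$.

\begin{proposition}\label{step}
Given $\nu_0>0$ and $P_*\geq4$, the parameters can be chosen so that the following hold.
\begin{enumerate}
\item[(a)] $H_i'$ satisfies (S1), $H_i'=H_i$ for $|p|\leq P/2$, and
\[
H_i'\geq H_i-\nu_0+B_{\Lambda'},\qquad\cL H_i'\geq\min\{\cL H_i,\lambda(|p|)\}-\nu_0.
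\]
\item[(b)] $\|\bw\|_\infty\leq\nu_0$, and $\partial_tv_i+H_i'(x,Dv_i,\bv)\leq\nu_0$ on $M\times[0,T]$.
\item[(c)] $\bv'$ satisfies (S2) for the $H_i'$. At a point of $\cW$ with $0\leq t\leq T$, equality holds and
\[
\partial_pH_i'(x,Dv_i',\bv')=(1-\chi)V_i+\chi X_i,
\]
unless $\psi(\tau_{i\alpha})\neq0$ and $e_\alpha<Y_i<e_\alpha+1$ for some $\alpha$.
\item[(d)] The $H_i'$ and $\bv'$ are part of a stage with coordinates $(\theta,y')$ and with $V_i'=X_i$. We have $P'\geq P_*$, $a_*\geq P_*$ and $\cW'\subset\cR$. Moreover $|Y_i|\leq1$ and $|\tau_{i0}|\leq h$ on $\cW'$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The choices of $f$ and $\eta$ show that $G_i$ satisfies (S1) over $\Omega^\eps$. Hence so does $H_i'$ over $M$.

Let $|p|\leq P/2$. Then $\widetilde H_i=H_i$, because $|DW_i|\geq P\geq4$. By \eqref{vert}, $G_i\leq E-c_iz_0+2\nu$, which is at most $H_i-\nu$ for large $q_*$. Thus $H_i'=H_i$ there. For all $p$ we have $H_i'\geq H_i-2\nu+B_{\Lambda'}$.

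By \eqref{vert} and \eqref{convex},
\[
\cL G_i\geq c_iz_0-E-2\nu+\cL B_{\Lambda_i}\geq N_i+\cL B_{\Lambda_i}.
\]
This is at least $\lambda(|p|)$: use \eqref{F} if $|p|\leq F(Q_i)^2$, and \eqref{BL} otherwise. Now \eqref{Lmax} gives the last claim of (a) for small $\nu$.

\smallskip
(b) The bound on $\bw$ holds for small $\mu$. On $\Omega^\eps\times\R$, put
\[
J_i=\partial_tv_i+E+\langle Dv_i-DW_i,X_i\rangle.
\]
By (S3), $J_i=0$ on $\cW$. By (S4) and \eqref{vert}, for large $q_*$,
\begin{equation}\label{J}
J_i\leq C_0\Delta_i-\tfrac12c_i\Delta_i\leq-\tfrac14c_i\Delta_i\leq0.
\end{equation}
So $\partial_tv_i+G_i(x,Dv_i,\bv)\leq2\nu$. Since also $\partial_tv_i+\widetilde H_i(x,Dv_i,\bv)\leq0$, we get (b) with $3\nu$ in place of $\nu_0$.

\smallskip
(c) Let $x\in\Omega^\eps$ and $0\leq t\leq T$, and evaluate all Hamiltonians at $(x,Dv_i',\bv')$. Then $\mathsf t_i=t$, and the last two terms of $G_i$ vanish together with their $p$-gradients. Thus $\partial_pG_i=X_i$.

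Where $\kappa_i\neq0$, we are in $\cW$, so the argument of $f$ is $w_i-w_j$. For small $\mu$, this lies in the range where $f$ is the identity. Where $\kappa_{i\alpha}\zeta(\tau_{i\alpha})\neq0$, \eqref{match} gives $w_i-w_j=(a_{i\alpha}-a_{j\alpha^*})\psi(\tau_{i\alpha})$. Using $X_i\theta_i=1$ and $\zeta\psi=\psi$, we obtain
\begin{equation}\label{G}
\partial_tv_i'+G_i=J_i+\sum_\alpha\psi(\tau_{i\alpha})\big[X_ia_{i\alpha}+\kappa_{i\alpha}(a_{i\alpha}-a_{j\alpha^*})\big]\leq J_i\leq0.
\end{equation}
By Lemma \ref{transport}, this quantity vanishes at every point of $\cW$ that is not excluded in (c).

We claim that
\begin{equation}\label{slack}
\partial_tv_i'+\widetilde H_i\leq-\nu\qquad\text{on }\cW.
\end{equation}
Let $b=\sum_\alpha a_{i\alpha}\max\{-\psi'(\tau_{i\alpha}),0\}$. Then $\partial_tw_i=-b+O(\mu)$, and $|Dw_i|\leq b/(2R)+O(\mu)$ by \eqref{X}. Hence (S1) and (S5) give
\[
\partial_tv_i'+H_i\leq-b/2+O(\mu).
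\]
If $b\geq1/2$, this proves \eqref{slack}, since $\nu\leq1/8$. If $b<1/2$, then $|Dw_i|\leq1/2$, so $\widetilde H_i=H_i-2\nu$, and \eqref{slack} follows again.

Outside $\cW$ we have $\bv'=\bv$, and both $\partial_tv_i+\widetilde H_i$ and $\partial_tv_i+G_i$ are nonpositive. If $|Dv_i-DW_i|\leq1/2$, the first is at most $-2\nu$. Otherwise $\Delta_i\geq1/(2C_0)$, and the second is at most $-\nu$, by \eqref{J} and \eqref{G} with $q_*$ large.

In all cases, both quantities are nonpositive and one is at most $-\nu$. Therefore $\partial_tv_i'+\widetilde H_i\vee_\nu G_i\leq0$. At the points of $\cW$ that are not excluded, \eqref{slack} shows that $\widetilde H_i\vee_\nu G_i$ has the same value and $p$-gradient as $G_i$. Where $\chi<1$, the function $\bw$ vanishes near $(x,t)$, so (S2) and (S5) apply to the first term of \eqref{newH}. This proves (c).

\smallskip
(d) Let $\Omega'=\{-\delta'\leq\theta\leq T+\delta',\ |y'|\leq\delta'\}$. For small $\delta'$, the last two inequalities of (d) and the inclusion $\cW'\subset\cR$ hold. Moreover, on $\Omega'$,
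\[
\chi=1,\qquad\kappa_i=0,\qquad\theta_i=\theta+\gamma Y_i,\qquad w_i=a_*\psi(\tau_{i0}).
\]
So (S3) holds with $E'=E+a_*$ and $W_i'=W_i+a_*(\theta_i+\psi(0))$, and (S5) follows from (c).

It remains to check (S4). Put $d=a_*(1+\psi'(\tau_{i0}))\geq0$. On $\Omega'\times\R$,
\[
Dv_i'-DW_i'=Dv_i-DW_i-d\,D\theta_i,\qquad\partial_tv_i'+E'=\partial_tv_i+E+d.
\]
The vector $\sigma_iZ'$ is $i$-vertical, and $\sigma_iZ'\theta_i=\gamma/\beta$. Therefore
\[
\Delta_i'\geq\tfrac12\Delta_i+d\gamma/\beta,\qquad\sigma_iZ'W_i'\geq a_*\gamma/\beta.
\]
This gives (S4) with a suitable $C_0'$ and with $P'=a_*\gamma/(\beta\sup|Z'|)$. Both $P'$ and $a_*$ tend to infinity with $q_*$.
\end{proof}

\section{Failure of the regularizing effect when the integral diverges}

\subsection{Passage to the limit}
Write $x=(x_1,y)\in\mathbb T^2$. The initial stage is given by $\delta=1/8$, $s=(2T+1)x_1$, $E=2$, $P=4$, and
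\begin{gather*}
W_i=\sigma_i\sin2\pi y,\qquad v_i^0=W_i-2t,\qquad V_i=\frac{\sigma_i}{4T}\,\partial_y,\\
H_i^0=1+\langle p-DW_i,V_i\rangle+B(p-DW_i).
\end{gather*}
Here $\bv^0$ is a global classical solution, $\partial_pH_i^0(x,Dv_i^0)=V_i$ everywhere, and $\cL H_i^0\geq\lambda(|p|)-C$.

Pass from stage $k$ to stage $k+1$ by Proposition \ref{step}, with
\[
\nu_0=2^{-k},\qquad P_*=P_k+2+2\max_i\sup|Dv_i^k|.
\]
From now on, $H_i$ and $\bv$ denote the limits of $H_i^k$ and $\bv^k$. We have $H_i=H_i^k$ for $|p|\leq P_k/2$, and $P_k\to\infty$. In particular,
\begin{equation}\label{freeze}
H_i=H_i^{k+1}\qquad\text{for }|p|\leq1+\sup|Dv_i^k|.
\end{equation}
So $H_i$ is smooth, $\partial_p^2H_i$ is positive definite, $|\partial_{u_i}H_i|\leq3$ and $-1\leq\partial_{u_j}H_i\leq0$. Part (a) of the proposition gives (H$_\lambda$). It also gives (H2), because by \eqref{BL} each step adds at least $(|p|-\Lambda')^+-2^{-k}$.

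The convergence $\bv^k\to\bv$ is uniform. Let $\bu$ be the viscosity solution of \eqref{HJ} with the continuous datum $\varphi=\bv(\cdot,0)$.

\begin{lemma}\label{below}
We have $u_i\geq v_i$ on $M\times[0,T]$.
\end{lemma}

\begin{proof}
By \eqref{freeze} and Proposition \ref{step}(b), $\partial_tv_i^k+H_i(x,Dv_i^k,\bv^k)\leq2^{-k}$. Integrate Fenchel's inequality and let $k\to\infty$. For every absolutely continuous curve $\xi$ and $0\leq t_1<t_2\leq T$, this gives
\[
v_i(\xi(t_2),t_2)-v_i(\xi(t_1),t_1)\leq\int_{t_1}^{t_2}L_i(\xi,\dot\xi,\bv).
\]
Let $d(t)=\max_{i,x}(v_i-u_i)^+(x,t)$. Suppose $v_i>u_i$ at $(x,t)$. Take a minimizer $\xi$ for $u_i(x,t)$ on $[0,t]$, and let $t_1$ be the last time at which $v_i=u_i$ along $\xi$. On $[t_1,t]$ we have $v_i\geq u_i$ along $\xi$. Moreover $L_i$ is $3$-Lipschitz in $u_i$, and nondecreasing and $1$-Lipschitz in $u_j$. Hence
\[
(v_i-u_i)(x,t)\leq\int_{t_1}^t\big[L_i(\xi,\dot\xi,\bv)-L_i(\xi,\dot\xi,\bu)\big]\leq4\int_0^td.
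\]
Gronwall's inequality gives $d=0$.
\end{proof}

\subsection{Calibrated sets}
Consider the step that produces stage $k\geq1$. In the notation of Section 4, unprimed parameters belong to this step or to stage $k-1$, and primed ones to stage $k$. Let $\Gamma_{i\alpha}^k$ be the set of $(x,t)\in\Omega^\eps\times[0,T]$ such that
\[
|\tau_{i\alpha}|\leq h,\qquad\sigma_iy\geq-2\eps,\qquad
\begin{cases}
Y_i\leq e_\alpha&\text{if }\alpha=\pm1,\\
\sigma_iy'\leq-3\eps'&\text{if }\alpha=0.
\end{cases}
\]
On these sets $|t-s|\leq\delta/4$ and $\chi=1$.

From their points with $\sigma_iy=-2\eps$, follow the field $(1-\chi)V_i+\chi X_i$ backwards in time until $\sigma_iy=-3\eps$ or $t=0$. Let $\Gamma_{i*}^k$ be the union of the graphs of these arcs. The field satisfies \eqref{cone}, so along each arc $t$ and $s$ change by at most $C_*\eps=\delta/8$ in total. Hence $\Gamma_{i*}^k\subset\cW$. Also $Y_i\leq-13$ on $\Gamma_{i*}^k$.

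For the initial stage, let $\Gamma_i^0$ be the union of the graphs of the backward integral curves of $V_i$ that start on $\cW_0\cap\{\sigma_iy=-3\eps_0,\ 0\leq t\leq T\}$ and run down to time $0$. They stay in $\{-1/2<\sigma_iy\leq-3\eps_0\}$. Let $\Gamma_i$ be the union of all the sets just defined for component $i$.

\begin{lemma}\label{calib}
Let $(x,t)\in\Gamma_i$.
\begin{enumerate}
\item[(i)] The function $\bv$ is smooth near $(x,t)$, and $\partial_tv_i+H_i(x,Dv_i,\bv)=0$ at $(x,t)$.
\item[(ii)] There is a Lipschitz curve $\xi:[0,t]\to M$ ending at $x$, with graph in $\Gamma_i$, such that $\dot\xi=\partial_pH_i(\xi,Dv_i,\bv)$.
\item[(iii)] Either $(x,t)\in\Gamma_j$, or $H_i(x,p,\bz)$ is independent of $z_j$ for all $p$ when $z_i=v_i(x,t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sets of level $k$ do not meet $\cR_k$. For $\Gamma_i^0$ and $\Gamma_{i0}^k$ this holds by construction. The sets $\Gamma_{i1}^k$ and $\Gamma_{i*}^k$ lie in $\{Y_i\leq-3\}$, hence outside $\Omega_k$. On $\Gamma_{i,-1}^k$ we have $|\tau_{i0}|\geq2\ell-h>h$, which excludes $\cW_k$. All later increments of $\bv^k$ are supported in one compact subset of $\cR_k$. Thus $\bv=\bv^k$ near every point of level $k$.

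At such a point, $H_i$ also agrees with $H_i^k$ for $p$ near $Dv_i^k$. By \eqref{freeze}, \eqref{newH} and Proposition \ref{step}(a), this could fail only if $x$ lies in the interior of $\Omega_k^{\eps_k}$ and $|Dv_i^k|\geq P_k/2$. Only $\Gamma_{i,-1}^k$ has points with such an $x$. Near them $w_i=0$, so $|Dv_i^k|=|Dv_i^{k-1}|<P_k/2$.

No point of level $k\geq1$ is excluded in Proposition \ref{step}(c). This proves (i), and shows that $\partial_pH_i(x,Dv_i,\bv)=(1-\chi)V_i+\chi X_i$ at these points. On $\Gamma_i^0$ the velocity is $V_i$.

Along a backward integral curve of $X_i$, the phase $\tau_{i\alpha}$ is constant, while $Y_i$ and $\sigma_iy$ decrease. A curve starting in $\Gamma_{i\alpha}^k$ therefore stays there until it reaches time $0$ or enters $\Gamma_{i*}^k$. An arc of $\Gamma_{i*}^k$ ends at time $0$ or on $\cW_{k-1}\cap\{\sigma_iy=-3\eps_{k-1}\}$. In the latter case its endpoint lies in $\Gamma_{i0}^{k-1}$, by Proposition \ref{step}(d), or in $\Gamma_i^0$ if $k=1$. Induction on $k$ proves (ii).

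For (iii), take a point of level $k$ and let $z_i=v_i(x,t)$. The clocks of step $k$ and of all later steps then read $t$. The later coefficients $\kappa_i$ vanish at $(x,t)$, since this point is outside $\cR_k$. If $k=0$, we are done. If $k\geq1$, then $H_i^{k-1}$ is independent of $z_j$ at $x$, by (S5). So $H_i$ can depend on $z_j$ only if the coefficient $\kappa_i(x,t)$ of step $k$ is nonzero. In that case $(x,t)\in\Gamma_{i\alpha}^k$ and $Y_i\in I_\alpha$ for some $\alpha$. By \eqref{match} and the table, $(x,t)\in\Gamma_{j\alpha^*}^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $d(t)$ be the supremum of $0$ and of the values of $u_i-v_i$ on $\Gamma_i\cap(M\times[0,t])$, $i=1,2$. Along the curve of Lemma \ref{calib}(ii), the derivative of $v_i$ is $L_i(\xi,\dot\xi,\bv)$. Use this curve in \eqref{dpp}. By Lemma \ref{below} and Lemma \ref{calib}(iii), for $(x,t)\in\Gamma_i$,
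\begin{align*}
(u_i-v_i)(x,t)&\leq\int_0^t\big[L_i(\xi,\dot\xi,\bu)-L_i(\xi,\dot\xi,\bv)\big]\\
&\leq\int_0^t\big[3(u_i-v_i)+\mathbf 1_{\Gamma_j}(u_j-v_j)\big]\leq4\int_0^td.
\end{align*}
Hence $d=0$, that is, $u_i=v_i$ on $\Gamma_i$.

Fix $t\in[0,T]$ and $k\geq1$. Let $x_k$ be the point with $\theta=t$ and $Y_i=-5$ in the coordinates of step $k$. There $g(Y_i)=-2\ell$, so $\tau_{i1}=0$. Thus $\Gamma_{i1}^k$ contains a neighborhood of $(x_k,t)$ in $M\times[0,T]$. On this neighborhood $u_i=v_i$ is smooth, and
\[
H_i\big(x_k,Du_i(x_k,t),\bv(x_k,t)\big)=-\partial_tv_i(x_k,t)\geq F(Q_i+3)\geq a_*\geq P_{k-1}.
\]
The right-hand side tends to infinity, while $H_i$ is locally bounded and $\bv$ is bounded on $M\times[0,T]$. Therefore $|Du_i(x_k,t)|\to\infty$, and $u_i(\cdot,t)$ is not Lipschitz.

For $n>2$, let all functions of $x$ depend only on the first two coordinates, take $p\in\R^n$, and replace subsets of $\mathbb T^2$ by their preimages. The argument is unchanged. For $m>2$, add uncoupled equations with $H_l=|p|^2$ and $\varphi_l=0$.
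\end{proof}

\section{Further results}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) We may assume $a\leq2$. Let $v=\partial_pH_i(x,p,\mathbf 0)$. By convexity,
\[
|v|\geq\frac{H_i(x,p,\mathbf 0)-H_i(x,0,\mathbf 0)}{|p|}.
\]
Hence $\cL H_i=L_i\geq|v|-C\geq(\log|p|)^a-C'$ for large $|p|$. So (H$_\lambda$) holds with $\lambda(r)=2+(\log^+r)^a$, for which $I(\lambda)<\infty$.

(ii) Let $r^*=r/(r-1)$. For $\|\bz\|\leq U$, duality gives
\[
C^{-1}|v|^{r^*}-C\leq L_i(x,v,\bz)\leq C|v|^{r^*}+C.
\]
If $v=\partial_pH_i(x,p,\bz)$, then $H_i(x,p,\bz)\leq L_i(x,2v,\bz)-2L_i(x,v,\bz)$. It follows that $\cE(\Lambda)\leq C(1+\Lambda)$ for $\Lambda\geq0$. For Lipschitz data, iterate \eqref{rec} with $\delta_l=2^{-l-1}t$. Since $K(0)<\infty$, the remainder tends to zero, and
\[
K(t)\leq\frac Ct\sum_{l\geq0}2^{l+1}(\Theta T)^l\,2^{-l(l+1)/2}\leq\frac{C'}t.
\]
By \eqref{contr}, this bound extends to continuous data. Taking $V=t^{-1/r^*}$ in \eqref{space} gives the estimate in space.
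\end{proof}

\begin{remark}
By \cite[Corollary 1.1 and Remark 6.1]{JWY}, local Lipschitz continuity of $\bu$ implies that $\bu$ is locally semiconcave and that minimizers are locally Lipschitz for $t>0$. These conclusions therefore hold whenever Theorem \ref{main}(i) or Corollary \ref{cor} applies.
\end{remark}

\begin{remark}
The coupling in Theorem \ref{main}(ii) is cooperative but nonlinear. We do not decide whether such examples exist with linear coupling, or in the case $n=1$, which is also outside the setting of \cite{JWY}.
\end{remark}

\end{document}
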